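\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The uniform spanning tree trunk on planar networks\\ and the Green's function on isoradial double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the uniform spanning tree on a planar network of bounded geometry, conditioned to have $k$ disjoint branches from a given face to a distant boundary. The case $k=2$ is the ``trunk'' of the tree. For every $k$ we show that the conditioned tree has a local limit independent of the boundary conditions if and only if the network is recurrent, and that the limit is determinantal. On isoradial graphs we compute the kernel, by writing the Green's function on the branched double cover as a finite sum of residues. For the triangular and hexagonal lattices the trunk probabilities are in $\Q[\sqrt3]$, and we find the degree distribution of a trunk vertex.
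\end{abstract}

\tableofcontents

\section{Introduction}

In the uniform spanning tree (UST) on a planar lattice, a given edge is unlikely to lie on the path between two distant points. If we condition on this event and send the two points to infinity, we expect a new measure, which describes the tree as seen from its \emph{trunk}. The trunk itself is the two-sided loop-erased random walk. More generally one can condition on $k$ disjoint long branches, or \emph{arms}. For $k=3$ this describes a point where the trunk forks.

Kenyon and Wilson \cite{KW} constructed the measures with two and three arms on $\Z^2$, as limits on rectangles. They showed that the trunk measure is determinantal, with probabilities in $\Q[\sqrt2]$. Their argument exchanges the two color classes of the associated dimer graph, which is a symmetry special to the square lattice. On the triangular lattice they found the probability of a straight run, and left open the other local statistics, in particular the degree of a trunk vertex.

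We treat here any number of arms, on any plane network of bounded geometry, with arbitrary planar boundary conditions. No periodicity, symmetry or scaling limit is assumed. Our results are as follows.

\begin{enumerate}
\item If the network is recurrent, the tree with $k$ arms converges to a limit which does not depend on the boundary conditions. The limit is determinantal, and its kernel is obtained from a rank~$k$ correction of the Green's function, taken on the double cover when $k$ is even (Theorem~\ref{thm:main}). This applies to all doubly periodic planar networks.
\item If the network is transient, then for every $k$ the limit depends on the boundary conditions (Theorem~\ref{thm:transient}).
\item On isoradial graphs with bounded angles, the Green's function on the double cover and the correction are finite sums of residues (Theorems~\ref{thm:powers} and~\ref{thm:green}). For even $k$, the probabilities of cylinder events lie in the field generated by the sines and cosines of the rhombus half-angles.
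\end{enumerate}

For example, on the triangular lattice the degree of a trunk vertex is $2$ plus a sum of four independent Bernoulli variables, two with mean $1-\sqrt3/2$ and two with mean $3\sqrt3-5$. On the hexagonal lattice a trunk vertex has degree $3$ with probability $2\sqrt3-3$.

The main step is to identify the analogues of the functions $\Re z^m$ and $\Im z^m$ on a general network. A harmonic function and its conjugate associate a rectangle to each edge, as in \cite{BSST}. We show that the harmonic functions whose rectangles cover no point more than $d$ times form a vector space (Theorem~\ref{thm:linear}). The proof adapts the length--area method for multivalent functions \cite{Hayman}, and a homotopy argument used to prove uniqueness for linear Beltrami equations \cite[Ch.~6]{AIM}.

Lawler \cite{Lawler} constructed the two-sided loop-erased walk on $\Z^2$ and $\Z^3$ from general simply connected domains. He also obtained a rate of convergence, which our method does not give. Bene\v{s}, Lawler and Viklund \cite{BLV} expressed its transition probabilities on $\Z^2$ through a discrete $\sqrt z$. Berestycki, Lis, Liu and Peltola \cite{BLLP} studied the winding and the scaling limit of $k$ arms, and Ding, Liu and Wu \cite{DLW} the scaling limit of the tripod. Contour integrals of discrete exponentials go back to Kenyon \cite{Kenyon02}, and were used to build multivalued functions in \cite{BMS,Dubedat,CIM}.

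Section~\ref{sec:background} contains definitions and background. In Section~\ref{sec:valence} we prove the theorem on harmonic functions, and in Section~\ref{sec:arms} we apply it to spanning trees. In Section~\ref{sec:isoradial} we compute the kernel on isoradial graphs, and in Section~\ref{sec:examples} we work out the statistics at a trunk vertex.

\section{Background}\label{sec:background}

\subsection{Plane networks}

Throughout, $\G$ is an infinite connected graph with vertex set $V$ and edge conductances $c_e$. It is embedded in the plane so that the faces are bounded and each compact set meets finitely many edges. We assume \emph{bounded geometry}: for some $D$, all vertices and faces have degree at most $D$, and $1/D\le c_e\le D$. Every finite set is surrounded by a cycle disjoint from it, so $\G$ has one end.

The Laplacian is $\Delta h(u)=\sum_{e=uv}c_e(h(u)-h(v))$. If $\G$ is recurrent, then bounded harmonic functions are constant, and there are finitely supported functions of arbitrarily small Dirichlet energy which equal $1$ on a given finite set. For these facts, and for Kirchhoff's theorem and Wilson's algorithm, see \cite{LP}.

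\subsection{Conjugate functions and rectangles}

Fix a face $f_0$. A harmonic function $h$ has a conjugate $h^*$ on the faces, defined by $h^*(f_0)=0$ and
\[h^*(l)-h^*(r)=c_e\,(h(v)-h(u))\]
for each edge $e$ from $u$ to $v$ with left face $l$ and right face $r$. Let $R_e\subset\C$ be the open rectangle with real part between $h(u)$ and $h(v)$ and imaginary part between $h^*(r)$ and $h^*(l)$. It is empty or has aspect ratio $c_e$. Put
\[N_h(w)=\#\{e: w\in R_e\},\qquad \val(h)=\sup_w N_h(w).\]
We call $\val(h)$ the \emph{valence} of $h$. Since the rectangles are open, the bound $\val\le d$ is preserved under pointwise limits.

It is useful to view the rectangles as the image of a map. Divide the plane into closed \emph{cells}: a quadrilateral for each edge, and a polygon for each vertex and each face. The corners of the cells correspond to the incidences $(v,f)$ of a vertex and a face, and the cell of the edge $e$ above has corners $(u,r),(v,r),(v,l),(u,l)$. Put
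\[\Phi_h(v,f)=h(v)+ih^*(f).\]
Extend $\Phi_h$ affinely over each edge cell. In a vertex or face cell, give the center the mean of the corner values, and extend affinely over the triangles joining the center to the sides.

The map $\Phi_h$ is continuous and depends linearly on $h$. If $R_e\neq\emptyset$, it sends the cell of $e$ onto $\overline{R_e}$ and preserves orientation there. Otherwise it is constant on that cell. It sends vertex cells to vertical segments and face cells to horizontal segments. Call $w$ \emph{generic} if $\Re w$ is not a value of $h$ and $\Im w$ is not a value of $h^*$. A generic $w$ has $N_h(w)$ preimages, and for a Jordan curve $\Gamma$ with $w\notin\Phi_h(\Gamma)$ we have the argument principle
\begin{equation}\label{eq:argument}
\#\{\text{preimages of $w$ inside $\Gamma$}\}=\text{winding number of $\Phi_h(\Gamma)$ around $w$}.
\end{equation}

We use the norm $\|w\|=\max(|\Re w|,|\Im w|)$, also to measure diameters. The letter $C$ denotes constants which may change from line to line.

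\begin{lemma}\label{lem:area}
If $\val(h)\le d$, then for every $s>0$,
\[\sum_{Q}\min(\diam\Phi_h(Q),s)^2\le Cs^2,\]
where the sum is over the cells $Q$ which meet $\{\|\Phi_h\|\le s\}$, and $C=C(D,d)$.
\end{lemma}

\begin{proof}
The term of an edge cell is at most a constant times the area of $R_e\cap\{\|w\|\le 3s\}$, because the aspect ratio is bounded. The image of a vertex or face cell is a segment made up of sides of at most $D$ rectangles, so its term is at most a constant times the corresponding area for one of them. Each edge is used at most five times, and these areas sum to at most $36ds^2$.
\end{proof}

\subsection{Double cover and Green's function}

Fix $k\ge1$. Let $\tilde\G$ be the double cover of $\G$ branched over $f_0$, and let $\sigma$ exchange the sheets. Then $\tilde\G$ is again a plane network of bounded geometry, and it is recurrent if $\G$ is. A function $h$ on $\tilde\G$ is \emph{twisted} if $h\circ\sigma=(-1)^{k-1}h$.

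To regard twisted functions as functions on $V$, choose a \emph{zipper}, that is, a simple dual path from $f_0$ to infinity. Put $\epsilon_e=(-1)^{k-1}$ on the edges which it crosses, and $\epsilon_e=1$ on the others. For an edge $e$ directed from $u$ to $v$ let
\[\nabla_e h=h(u)-\epsilon_e h(v).\]
Then $\Delta h(u)=\sum_e c_e\nabla_eh$, summed over the edges leaving $u$. For odd $k$, twisted functions are ordinary functions on $\G$.

Suppose that $\G$ is recurrent. The Green's function $G(u,\cdot)$ is the twisted solution of $\Delta G(u,\cdot)=\delta_u$ which is
\begin{equation}\label{eq:green}
\text{bounded if $k$ is even,}\qquad\text{nonpositive and zero at $u$ if $k$ is odd.}
\end{equation}
For even $k$ this is the antisymmetric Green's function of \cite{KW}, and for odd $k$ it is minus the potential kernel. Existence is shown in the proof of Theorem~\ref{thm:main}. Uniqueness for even $k$ holds because bounded harmonic functions on $\tilde\G$ are constant.

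Uniqueness for odd $k$ follows from an argument of \cite{BLPS}, which we recall. The dual network is roughly isometric to $\G$, hence recurrent. So the UST and its dual are both connected, and the UST has one end. Let $G^u(z,\cdot)$ be the voltage, zero at $u$, of the unit current from $z$ to $u$. The current in an edge is the expected net number of crossings by the tree path from $z$ to $u$. Therefore $G^u(z,\cdot)$ converges as $z\to\infty$. Now let $a\ge0$ satisfy $a(u)=0$ and $\Delta a=-\delta_u$. The function $\min(a,t)$ is bounded, and superharmonic off $u$, so it equals $\sum_z\nu_t(z)G^u(z,\cdot)$, where $\nu_t\ge0$ is its Laplacian off $u$. For large $t$ the measure $\nu_t$ has mass $1$, and it escapes to infinity as $t\to\infty$. Hence $a=\lim_{z\to\infty}G^u(z,\cdot)$.

\subsection{Spanning trees with arms}

Let $X=\{x_1,\dots,x_k\}$ be a set of $k$ vertices of $f_0$. We always assume that there are $k$ disjoint infinite paths, or \emph{rays}, starting from $X$. Otherwise $k$ long arms cannot exist.

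A \emph{boundary condition} is a triple $(\HH,\partial,A)$. Here $\HH$ is a finite connected network drawn in a closed Jordan domain, which agrees with $\G$ on a disk containing $\overline{f_0}$ in the interior of the domain. The set $\partial$ consists of vertices on the boundary curve, and $A=\{a_1,\dots,a_k\}\subset\partial$. A spanning forest of $\HH$ is \emph{admissible} if each tree contains exactly one vertex of $\partial$, and the tree of each $a_j$ contains a vertex of $X$. We require that an admissible forest exists.

The \emph{$k$-arm measure} picks an admissible forest with probability proportional to the product of its conductances. We direct the edges towards $\partial$. A sequence of boundary conditions is \emph{exhausting} if the disks of agreement exhaust the plane. Outside these disks the networks are arbitrary.

For example, let $X$ be the two ends of an edge $e_0$, and let $\partial=A=\{a_1,a_2\}$. Adding $e_0$ to the forest gives the UST of $\HH$, conditioned on the path from $a_1$ to $a_2$ passing through $e_0$. In \cite{KW}, $a_1$ and $a_2$ are two wired sides of a rectangle in $\Z^2$. Similarly, a triple point is obtained by deleting two consecutive edges at a vertex and letting $X$ be their three ends. Finally, the wired UST conditioned to have disjoint branches from $X$ is a mixture of $k$-arm measures, in which each boundary edge ends at its own vertex of $\partial$.

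\section{Harmonic functions of bounded valence}\label{sec:valence}

In this section $\G$ is recurrent and functions are not twisted. We will apply the results to $\tilde\G$.

\subsection{Level curves}

Call $s>0$ \emph{regular} for $h$ if neither $s$ nor $-s$ is the real or imaginary part of $\Phi_h$ at a corner or center of a cell. This excludes countably many values.

\begin{lemma}\label{lem:proper}
Let $h$ be a nonconstant harmonic function of finite valence, and let $\Phi=\Phi_h$. Then $\|\Phi\|\to\infty$ at infinity. Let $B$ be a compact connected set containing $\Phi^{-1}(0)$. Along any Jordan curve surrounding $B$, the map $\Phi$ winds $\val(h)\ge1$ times around $0$. For regular $s>\max_B\|\Phi\|$, the set $\Gamma_s=\{\|\Phi\|=s\}$ is a single Jordan curve surrounding $B$.
\end{lemma}

\begin{proof}
Fix $s>0$. We first show that every compact set is surrounded by a Jordan curve on which $\|\Phi\|>s$. Since $h$ is unbounded, the maximum principle gives a path to infinity on which $|\Re\Phi|\ge2s$. Let $\delta(Q)$ be the oscillation of $\min(\|\Phi\|,2s)$ on the cell $Q$. By Lemma~\ref{lem:area}, $\sum\delta(Q)^2<\infty$. Take a finitely supported $\chi:V\to[0,1]$ of small energy. Give the corner $(v,f)$ the value $\chi(v)$, and interpolate as for $\Phi$. We can arrange that $\chi=1$ on a disk which contains the compact set and meets the path. For almost every $t\in(0,1)$ the set $\{\chi=t\}$ contains a Jordan curve around this disk. By Cauchy--Schwarz,
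\[\int_0^1\sum_{Q\text{ meets }\{\chi=t\}}\delta(Q)\,dt=\sum_Q\delta(Q)\osc_Q\chi<s\]
if the energy is small enough. So on one of these curves $\min(\|\Phi\|,2s)$ oscillates by less than $s$. This curve meets the path, and hence $\|\Phi\|>s$ on it.

By \eqref{eq:argument}, applied to larger and larger such curves, $N_h(w)$ is the same for all generic $w$ in the square $S=\{\|w\|<s\}$. Since $s$ is arbitrary, $N_h(w)=\val(h)$ for all generic $w$. Moreover one of the curves surrounds all preimages of generic points of $S$, so only finitely many rectangles meet $S$. Thus, outside a large disk, $\Phi$ is constant on every cell whose image meets $S$. Then $\Phi^{-1}(S)$ is open and closed in the exterior of that disk. It is not the whole exterior, so it is bounded. This proves that $\|\Phi\|\to\infty$. The statement on winding follows from \eqref{eq:argument} with $w$ near $0$.

For regular $s$, the set $\Gamma_s$ is a finite disjoint union of Jordan curves. None of them lies within a single vertex or face cell, since the value at the center is the mean of the corner values. Each of them therefore passes through an edge cell with $R_e\ne\emptyset$, and has preimages of generic points arbitrarily close to it on both sides. If one of the curves did not surround $B$, its image would have winding number zero around $0$, and hence around every $w$ with $\|w\|\neq s$. This contradicts \eqref{eq:argument}. If two of them surrounded $B$, their images would have equal winding numbers around all such $w$. The annulus between them would contain no preimage of such a generic $w$, which is again a contradiction.
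\end{proof}

\subsection{Jumps}

On a graph, $\|\Phi\|$ might increase by a huge factor within one cell. We show that this forces a small cut in the graph. Put $\lambda=2D+2$. Call a vertex $v$ \emph{$s$-critical} if $|h(v)|\le s$, each face at $v$ has either $|h^*|\le s$ or $|h^*|>\lambda s$, and both kinds of face occur.

\begin{lemma}\label{lem:count}
Let $s<y<2s$, and let $t\in(-s,s)$ not be a value of $h$. Then there are at most $N_h(t+iy)+N_h(t-iy)$ vertices which are $s$-critical. Only edges at these vertices need to be counted in $N_h$.
\end{lemma}

\begin{proof}
Suppose that a face at the critical vertex $v$ has $h^*>\lambda s$. As we go around $v$, the function $h^*$ passes the level $y$ both upwards and downwards, each time changing by more than $(\lambda-1)s$. Along the two edges crossed, $h$ changes by more than $2s$, with opposite signs. So one of them leads to a vertex with $h>s$ and the other to a vertex with $h<-s$. One of their rectangles contains $t+iy$. In the same way, a face with $h^*<-\lambda s$ gives a rectangle containing $t-iy$. The edge found determines $v$, which is its only end with $|h|\le s$.
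\end{proof}

For the rest of this section we assume that $\G$ contains $2d+1$ disjoint rays.

\begin{lemma}\label{lem:ring}
If $h$ is nonconstant and $\val(h)\le d$, then $\max_Q\|\Phi_h\|\le C\min_Q\|\Phi_h\|$ for all but finitely many cells $Q$.
\end{lemma}

\begin{proof}
Let the set $B$ of Lemma~\ref{lem:proper} contain the cells of the initial vertices of the rays. Consider a cell $Q_0$ on which $\|\Phi\|>\max_B\|\Phi\|$. By Lemma~\ref{lem:area} there is an $m$ such that, for every $s$, at most $m$ cells meet both $\{\|\Phi\|\le s\}$ and $\{\|\Phi\|\ge2s\}$.

Call two cells adjacent if they intersect. Consider the numbers $|h(v)|$ and $|h^*(f)|$ for the corners $(v,f)$ of the cells within distance $m$ of $Q_0$. There are boundedly many of them. If $\max_{Q_0}\|\Phi\|/\min_{Q_0}\|\Phi\|$ exceeds a suitable constant, there is a regular $s$ such that $[s,\lambda s]$ lies in the range of $\|\Phi\|$ on $Q_0$ and contains none of these numbers. We show that this is impossible.

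The maximum of $\|\Phi\|$ on a cell is attained at a corner. So a cell within distance $m$ of $Q_0$ which meets $\Gamma_s$ also meets $\{\|\Phi\|\ge2s\}$. The curve $\Gamma_s$ is connected and meets $Q_0$. If it met a cell at distance at least $m$, it would meet cells at each of the distances $0,\dots,m$, which is too many. Hence no corner of any cell meeting $\Gamma_s$ has $|h|$ or $|h^*|$ in $[s,\lambda s]$.

Call a corner small if $\|\Phi\|<s$ there. On one of the rays, let $v$ be the first vertex with a corner which is not small, and let $u$ be its predecessor. Both faces along the edge $uv$ have $|h^*|<s$, so $|h(v)|\le(1+2D)s<\lambda s$. If $|h(v)|>s$, the cell of $uv$ would meet $\Gamma_s$, contrary to the last paragraph. So $v$ also has a small corner. Its cell therefore meets $\Gamma_s$, and $v$ is $s$-critical. The rays give $2d+1$ such vertices, contradicting Lemma~\ref{lem:count}.
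\end{proof}

\subsection{Sums}

\begin{lemma}\label{lem:compare}
Let $\Phi$ and $\Psi$ be the maps of two nonconstant harmonic functions of valence at most $d$. For large regular $s$, the level curve $\Gamma_s$ of $\Phi$ satisfies
\[\max_{\Gamma_s}\|\Psi\|\le C\min_{\Gamma_s}\|\Psi\|.\]
\end{lemma}

\begin{proof}
Choose $B$ containing the zeros of both maps, and let $\Gamma'_t$ be the level curves of $\Psi$. Let $[a,b]$ be the range of $\|\Psi\|$ on $\Gamma_s$, and let $L=\log(b/a)$. Note that $a\to\infty$ as $s\to\infty$. Put $\delta(Q)=\min(\diam\Phi(Q)/s,1)$ if $Q$ meets $\{\|\Phi\|\le2s\}$, and $\delta(Q)=0$ otherwise. By Lemma~\ref{lem:area}, $\sum\delta(Q)^2\le C$.

For $t\in[a,b]$ regular for $\Psi$, the curve $\Gamma_t'$ meets $\Gamma_s$ at some point $p$. Since $\Phi(\Gamma'_t)$ winds around $0$, it contains a point at distance more than $s$ from $\Phi(p)$. Following $\Gamma_t'$ from $p$ until $\Phi$ has moved by $s$, we see that
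\begin{equation}\label{eq:length}
\sum_{Q\text{ meets }\Gamma'_t}\delta(Q)\ge1.
\end{equation}
Let $\rho(Q)$ be the $dt/t$-measure of the set of $t\in[a,b]$ for which $Q$ meets $\Gamma'_t$. If $Q$ meets $\Gamma_t'$ for one such $t$ in $[2^{j-1},2^{j}]$, then Lemma~\ref{lem:ring} gives $\rho(Q)\le C2^{-j}\min(\diam\Psi(Q),2^j)$. Applying Lemma~\ref{lem:area} for each $j$ gives $\sum\rho(Q)^2\le C(1+L)$. Integrating \eqref{eq:length} against $dt/t$, we obtain
\[L\le\sum_Q\delta(Q)\rho(Q)\le C\sqrt{1+L},\]
so $L$ is bounded.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $\G$ be a recurrent plane network of bounded geometry which contains $2d+1$ disjoint rays. Then the harmonic functions of valence at most $d$ form a vector space.
\end{theorem}

\begin{proof}
Let $h_1,h_2$ have valence at most $d$. Adding a constant or multiplying by a nonzero constant does not change the valence, so we may assume that they are independent modulo constants. The lines through $0$ in their span form a circle. Let $Z$ be the closed subset of lines $[h]$ with $\val(h)\le d$. We must show that $Z$ is the whole circle.

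Call $[h]\in Z$ \emph{dominant} if, for some $C$, there is a sequence of Jordan curves whose interiors exhaust the plane and on which
\[\|\Phi_{h_1}\|+\|\Phi_{h_2}\|\le C\|\Phi_h\|.\]
Suppose that $[h]$ is dominant and that $h'$ in the span is close to $h$. Then $\|\Phi_{h'}-\Phi_h\|\le\frac12\|\Phi_h\|$ on all these curves. Since $\|\Phi_h\|\to\infty$, the winding number of $\Phi_{h'}$ around any fixed $w$ eventually equals $\val(h)$. So $\val(h')\le d$. Thus dominant points are interior points of $Z$.

Now let $[h],[h']$ be distinct points of $Z$. By Lemma~\ref{lem:compare}, the ratio $\|\Phi_{h'}\|/\|\Phi_h\|$ varies by a bounded factor on each large level curve of $\Phi_h$. Along a sequence of these curves, either the ratio or its inverse is bounded. Since $h,h'$ span the same plane as $h_1,h_2$, one of $[h],[h']$ is dominant.

So the closed set $Z$ has at least two points and at most one boundary point. A circle minus a point is connected, and hence $Z$ is the whole circle.
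\end{proof}

\section{The uniform spanning tree with $k$ arms}\label{sec:arms}

\subsection{Finite networks}

Fix a boundary condition $(\HH,\partial,A)$, and define twisted functions on $\HH$ as on $\G$. Let $U$ be the $k$-dimensional space of twisted functions which are harmonic off $\partial$ and vanish on $\partial\setminus A$. The next lemma is a form of the matrix-tree theorem. The use of a zipper to cancel the signs is familiar from Fomin's identity \cite{Fomin} in an annulus; see \cite{BLV,BLLP}.

\begin{lemma}\label{lem:finite}
Restriction to $X$ is an isomorphism from $U$ to $\R^X$. For each $u\notin\partial$ there is a unique twisted function $g_\HH(u,\cdot)$ which vanishes on $X\cup(\partial\setminus A)$ and has Laplacian $\delta_u$ off $\partial$. If $e_1,\dots,e_m$ are distinct directed edges with tails $u_1,\dots,u_m\notin\partial$, then the $k$-arm forest contains all of them with probability
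\[\det\big[c_{e_i}\nabla_{e_i}g_\HH(u_j,\cdot)\big]_{i,j=1}^m.\]
\end{lemma}

\begin{proof}
Number $X$ and $A$ counterclockwise, starting from the zipper. Let $M$ be the square matrix whose row $u$ is $\sum_ec_e\nabla_e$ for $u\notin\partial$, whose row $b$ is evaluation at $b$ for $b\in\partial\setminus A$, and whose row $a_i$ is evaluation at $x_i$. Expanding the rows gives
\[\det M=\sum_\pi \det M_\pi\prod_{u\notin\partial}c_{\pi(u)},\]
where $\pi$ chooses an edge leaving each $u\notin\partial$, and $M_\pi$ has $\nabla_{\pi(u)}$ in row $u$.

Let $\varphi_j$ be the function supported on the $\pi$-tree of $a_j$, equal to $1$ at $a_j$, and killed by all the $\nabla_{\pi(u)}$. If this tree misses $X$, then $M_\pi\varphi_j=0$. So we may assume that $\pi$ has $k$ disjoint arms from $X$ to $A$. A cycle of $\pi$ is disjoint from the arms, so it does not surround $f_0$, and it crosses the zipper an even number of times. Its component then supports a null vector of $M_\pi$.

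The remaining $\pi$ are the admissible forests. For these, triangularity gives $\det M_\pi=\det[\varphi_j(x_i)]$. In the universal cover of the annulus, with the indices continued periodically, the arms join $x_i$ to $a_{i+r}$ for some $r\in\Z$. They cross the zipper $r$ times in total, counted with sign, and they induce a permutation of sign $(-1)^{r(k-1)}$. So $\det M_\pi=1$.

Thus $\det M$ is the total weight of the admissible forests, and $M$ is invertible. This gives the first two statements, with $g_\HH(u,\cdot)=M^{-1}\delta_u$. If the $u_i$ are distinct, the weight of the forests containing all the $e_i$ is obtained by replacing row $u_i$ by $c_{e_i}\nabla_{e_i}$ for each $i$. The ratio of the two determinants is the stated one. If two tails agree, both sides are zero.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $h\in U$ be nonzero, viewed on the double cover of $\HH$. Then $N_h\le2k$. There are also functions $h'$ on the double cover, harmonic off the boundary and arbitrarily close to $h$, each of which has $N_{h'}\le k-1$ in some open strip around the imaginary axis.
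\end{lemma}

\begin{proof}
The conjugate is defined on all faces, including the boundary faces between consecutive lifts of vertices of $\partial$. Add up the oriented boundaries of all the rectangles. The sides cancel around each interior vertex and interior face. What remains is a closed polygon, with a vertical side at abscissa $h(b)$ for each boundary vertex $b$, and horizontal sides between them. For generic $w$, its winding number around $w$ is $N_h(w)$. Hence $N_h(w)$ is at most half the number of sign changes of $h-\Re w$ around the boundary.

At most $2k$ boundary values are nonzero, so $N_h\le2k$. These values cannot change sign $2k$ times, since strict alternation would give $h\circ\sigma=(-1)^kh$ on the boundary. So they change sign at most $2k-2$ times. Replace each zero boundary value by a tiny number with the sign of the preceding nonzero value, and let $h'$ be the harmonic extension. For $|\Re w|$ small, $h'-\Re w$ has at most $2k-2$ sign changes on the boundary.
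\end{proof}

\subsection{Recurrent networks}

Suppose that $\G$ is recurrent. Let $\PP_k$ be the set of twisted harmonic functions whose valence on $\tilde\G$ is at most $k-1$. The rays from $X$ lift to $2k$ disjoint rays, so $\PP_k$ is a vector space by Theorem~\ref{thm:linear}.

\begin{lemma}\label{lem:compact}
Let $h_n$ be harmonic functions on a sequence of disks exhausting $\tilde\G$, uniformly bounded on the lifts of $X$. Suppose that, for each $n$, $N_{h_n}\le k-1$ in some open strip around the imaginary axis. Then $h_n(v)$ is bounded for each $v$.
\end{lemma}

\begin{proof}
Pass to any subsequence along which all $|h_n(v)|$ and $|h_n^*(f)|$ converge in $[0,\infty]$. Call a vertex or face finite if its limit is finite. We must show that all vertices are finite.

Call a vertex \emph{good} if it is finite and has a finite face, and \emph{mixed} if it is good and also has an infinite face. The lifts of $X$ are good, since $h_n^*$ vanishes on the face over $f_0$. If a good vertex is not mixed, then its neighbors are good.

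Any finite set of mixed vertices is $s$-critical for $h_n$, for a suitable $s$ and all large $n$. By Lemma~\ref{lem:count} there are at most $2k-2$ mixed vertices. One of the $2k$ rays avoids them, so the unique infinite component of their complement consists of good vertices. Thus all but finitely many vertices are finite, and by the maximum principle all are.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\G$ be a recurrent plane network of bounded geometry, and let $X$ be a set of $k$ vertices of a face from which there are $k$ disjoint rays. Then $\PP_k$ has a basis $L_1,\dots,L_k$ with $L_i(x_j)=\delta_{ij}$. Along every exhausting sequence of boundary conditions, the $k$-arm measures converge to the same limit. Its directed edges form a determinantal process: distinct edges $e_1,\dots,e_m$ with tails $u_1,\dots,u_m$ are all present with probability
\begin{equation}\label{eq:det}
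\det\big[c_{e_i}\nabla_{e_i}g(u_j,\cdot)\big]_{i,j=1}^m,
\end{equation}
where
\begin{equation}\label{eq:kernel}
g(u,v)=G(u,v)-\sum_{i=1}^kG(u,x_i)L_i(v).
\end{equation}
\end{theorem}

\begin{proof}
If $h\in\PP_k$ vanishes on $X$, then Lemma~\ref{lem:compact} applied to $h_n=nh$ shows that $h=0$. So elements of $\PP_k$ are determined by their values on $X$.

Let $(\HH_n,\partial_n,A_n)$ be exhausting, and let $L_i^n\in U_n$ satisfy $L^n_i(x_j)=\delta_{ij}$. Fix $i$, and use Lemma~\ref{lem:signs} to choose $h'_n$ within $1/n$ of $L_i^n$. By Lemma~\ref{lem:compact} these functions are bounded at each vertex. A subsequential limit $h$ is twisted and harmonic, and has valence at most $2k$. If $h$ is not constant, Lemma~\ref{lem:proper} gives a curve along which $\Phi_h$ winds $\val(h)$ times around $0$. For large $n$ in the subsequence, the same holds for $\Phi_{h_n'}$. So $N_{h'_n}(w)\ge\val(h)$ for generic $w$ near $0$, and $\val(h)\le k-1$. In either case $h\in\PP_k$. By the first paragraph $h$ does not depend on the subsequence or on the boundary conditions. This gives the basis $L_i$, and $L_i^n\to L_i$.

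Let $G_n$ be the twisted Green's function of $\HH_n$ with zero boundary values on $\partial_n$. For even $k$, the function $G_n(u,\cdot)$ is the voltage of a unit current between the two lifts of $u$. It is bounded by the resistance of a fixed path between them. For odd $k$, we modify $G_n(u,\cdot)$. The element of $U_n$ equal to $1$ on $A_n$ is positive at $u$ for large $n$, and we subtract the multiple of it which makes the value at $u$ zero. The result is nonpositive by the maximum principle, and still has Laplacian $\delta_u$. So it is bounded at the neighbors of $u$, and then, by harmonicity, at each fixed vertex. In both cases every subsequential limit satisfies \eqref{eq:green}, and hence $G_n(u,\cdot)\to G(u,\cdot)$.

By the uniqueness in Lemma~\ref{lem:finite},
\[g_{\HH_n}(u,\cdot)=G_n(u,\cdot)-\sum_iG_n(u,x_i)L_i^n.\]
This converges to $g(u,\cdot)$, and so the probabilities of cylinder events converge.
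\end{proof}

Summing \eqref{eq:det} over orientations shows that the undirected edges are determinantal too. The kernel at $e$ and $e'=uv$ is $c_e\nabla_e[g(u,\cdot)-\epsilon_{e'}g(v,\cdot)]$. Since convergence holds along every exhausting sequence, it also holds for mixtures, such as the wired UST conditioned to have disjoint branches from $X$.

\subsection{Transient networks}

We use a theorem which is implicit in \cite{BS} and stated in \cite[Thm.~1.2]{HP}. If $\G$ is transient, there is a map $z$ from $V$ to the unit disk such that, along the random walk, $z$ converges almost surely to a point of the unit circle whose law has no atoms.

\begin{theorem}\label{thm:transient}
Let $\G$ and $X$ be as in Theorem~\ref{thm:main}, except that $\G$ is transient. Then there are a cylinder event and two exhausting sequences of boundary conditions such that the event has probability greater than $2/3$ along one sequence and less than $1/3$ along the other.
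\end{theorem}

\begin{proof}
Run independent walks $W_1,\dots,W_k$ from $x_1,\dots,x_k$, with limits $\xi_1,\dots,\xi_k$. The limits are almost surely distinct, so the walks have pairwise disjoint tails $W_j'$.

We first show that the whole walks are pairwise disjoint with positive probability. Choose $k$ disjoint nested cycles surrounding $X$ and the starting points of the $W'_j$. Contract a tail of each $W_j'$, lying outside these cycles, to a vertex $t_j$. Stop the rays from $X$ at the outermost cycle. A set of fewer than $k$ vertices misses one of the rays, one of the cycles and one of the $W_j'$, so it does not separate $X$ from $\{t_1,\dots,t_k\}$. By Menger's theorem, we can make $k$ disjoint walks from $X$ by replacing finite initial segments of the $W_j$. There are countably many ways to do this, so one of them works with positive probability. The Markov property gives the claim.

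Let $E$ be the event that $W_j$ avoids the loop-erasure of $W_i$ whenever $i<j$. We have shown that $\Pr(E)>0$. Exhaust $V$ by finite connected sets $V_n$ with connected complements. Form $\HH_n$ from $V_n$ by giving each edge leaving $V_n$ its own endpoint in $\partial_n$. Define $E_n$ like $E$, for the walks stopped at $\partial_n$. By Wilson's algorithm, given $E_n$ and the set $A_n$ of endpoints, the loop-erasures of the stopped walks are the arms of the $k$-arm measure of $(\HH_n,\partial_n,A_n)$. The walks have finitely many intersections and the loop-erasures converge, so $1_{E_n}\to1_E$ almost surely.

The variable $Y=\max_j\Re\xi_j$ has no atoms. Choose $y$ with $\Pr(Y>y\mid E)=1/2$. Let $E'$ be the cylinder event that $\Re z>y$ at the $m$th vertex of some arm. For large $m$,
\[\Pr(E'\mid E,\,Y>y)>\tfrac23,\qquad\Pr(E'\mid E,\,Y\le y)<\tfrac13.\]
Let $Y_n$ be the largest value of $\Re z$ at the points where the walks leave $V_n$. It is a function of $A_n$, and $Y_n\to Y$ almost surely. So the same inequalities hold with $E_n$ and $Y_n$ for large $n$. Each of them then holds for some value of $A_n$.
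\end{proof}

\subsection{Dual edges and dimers}

The trunk measure of \cite{KW} also includes the directed dual edges. Theorem~\ref{thm:main} gives this extension on every recurrent $\G$.

Let $X$ be the ends of $e_0$, and let $\partial=A=\{a_1,a_2\}$. Form the bipartite incidence graph whose white vertices are the edges of $\HH$ other than $e_0$, and whose black vertices are the vertices and faces of $\HH$ other than $a_1$, $a_2$ and the two boundary faces. As in \cite[Lemma~17]{Kenyon00} and \cite{KW}, its dimer covers correspond to admissible forests. Indeed, a dimer cover gives each black vertex an outgoing edge. There are no cycles, since by Euler's formula a cycle would enclose more black than white vertices. We get two primal trees and two dual trees. The dual path separating the primal trees joins the two boundary faces, so it must cross $e_0$, and the forest is admissible. Conversely, an admissible forest gives a dimer cover when the dual edges are directed towards the boundary faces, avoiding $e_0$.

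For $e$ directed from $u$ to $v$, with faces $l,r$, put
\[K(e,\cdot)=c_e(\delta_u-\delta_v)+\delta_l-\delta_r,\]
and change the signs along a zipper starting at the midpoint of $e_0$. The alternating product of signs is $-1$ around each quadrilateral face. Because of the zipper it is also $-1$ around the octagonal face at $e_0$. So $K$ is a Kasteleyn matrix, and dimers $e_ib_i$ are all present with probability $\det[K(e_i,b_i)K^{-1}(b_j,e_i)]$ \cite{Kenyon97}.

Let $g_\HH^\dagger$ be the function of Lemma~\ref{lem:finite} for the dual network, with conductances $1/c_e$ and with arms from the two faces at $e_0$ to the two boundary faces. For a vertex $b$ and a face $f$, with the same zipper signs,
\begin{equation}\label{eq:Kinv}
K^{-1}(b,e)=g_\HH(b,u)-g_\HH(b,v),\qquad K^{-1}(f,e)=\frac{g_\HH^\dagger(f,l)-g_\HH^\dagger(f,r)}{c_e}.
\end{equation}
To check this, multiply by $K$. We get the Laplacian at black vertices of the same type, and the circulation of a gradient at those of the other type. The missing edge $e_0$ makes no difference, because both functions vanish at its ends. Applying Theorem~\ref{thm:main} to $\G$ and to its dual, we obtain:

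\begin{corollary}
If $\G$ is recurrent, the joint law of the directed primal and dual edges near the trunk converges along every exhausting sequence with $\partial=A$. The limit is determinantal, with kernel given by \eqref{eq:Kinv} and by \eqref{eq:kernel} for $\G$ and its dual.
\end{corollary}

\section{Green's function on isoradial double covers}\label{sec:isoradial}

\subsection{Discrete exponentials}

Now let $\G$ be isoradial. Identify each face with its circumcenter. The vertices and faces together form the vertex set $\Lambda$ of a tiling of $\C$ by rhombi of side $1$, one for each edge. The conductance is $c_e=\tan\theta_e$, where $\theta_e$ is the half-angle of the rhombus at an end of $e$. We assume that the $\theta_e$ are bounded away from $0$ and $\pi/2$. Then $\G$ has bounded geometry, graph distances are comparable to Euclidean distances, and $\G$ is recurrent.

A function $\varphi$ on $\Lambda$ is \emph{holomorphic} on the rhombus of an edge from $u$ to $v$ if
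\begin{equation}\label{eq:CR}
\varphi(l)-\varphi(r)=ic_e(\varphi(v)-\varphi(u)).
\end{equation}
If this holds around a vertex, then $\Re\varphi$ is harmonic there, with conjugate $\Im\varphi$. For $o,x\in\Lambda$, let $\alpha_1,\dots,\alpha_n$ be the steps of a shortest path from $o$ to $x$ along sides of rhombi, and put
\[e_t(o,x)=\prod_{j=1}^n\frac{t+\alpha_j}{t-\alpha_j}.\]
We use the following standard facts \cite{Kenyon02,KS,BMS,BdT}.
\begin{enumerate}
\item The product is the same along all paths, and is holomorphic in $x$.
\item The steps of a shortest path lie in an open half-plane $\{\Re(t/\zeta)>0\}$, where $|\zeta|=1$.
\item Each rhombus has a corner $x^+$ such that each of the other three corners lies on a shortest path from $o$ to $x^+$.
\end{enumerate}

\subsection{Powers}

For $m\in\{\frac12,1,\frac32,\dots\}$ define
\[Z^o_m(x)=\sum_{\alpha}\operatorname*{Res}_{t=\alpha}\;t^{m-1}e_t(o,x),\]
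summed over the poles of $e_t(o,x)$, and put $Z_0^o=1$. We use the branch of $\sqrt t$ on the half-plane above which agrees with a chosen value of $\sqrt{x-o}$. Thus $Z^o_m$ is defined on the double cover branched over $o$, and $Z_m^o(o)=0$ for $m>0$. By the third fact, one half-plane and one branch serve for all four corners of a rhombus. So $Z_m^o$ is holomorphic on every rhombus of the cover.

\begin{theorem}\label{thm:powers}
On an isoradial graph, $\PP_k$ is spanned by the real and imaginary parts of $Z^{f_0}_m$, for $m=\frac{k-1}2,\frac{k-3}2,\dots$ with $m\ge0$.
\end{theorem}

\begin{proof}
Take $o=f_0=0$ and $m>0$. Write $Z_m^o(x)$ as an integral over the circle $|t|=|x|$ and the two sides of the segment from $0$ to $-\zeta|x|$. On the segment, both $e_t(o,x)$ and $e^{2x/t}$ have modulus at most $1$. Since $n=O(|x|)$, for $|t|\ge|x|^{1/2}$ we have $e_t(o,x)=e^{2x/t}(1+O(|x|^{-1/2}))$. So replacing $e_t(o,x)$ by $e^{2x/t}$ changes the integral by $O(|x|^{m-1/2}+|x|^{m/2})$. Hankel's formula then gives
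\[Z^o_m(x)=\frac{(2x)^m}{\Gamma(m+1)}\,(1+o(1))\qquad\text{as }|x|\to\infty.\]
Let $h$ be the real part of a complex combination of the listed functions, with top exponent $m>0$. Then $\Phi_h$ winds $2m\le k-1$ times around any fixed point along large circles of the double cover. By \eqref{eq:argument}, $h\in\PP_k$. The asymptotics also show that the listed real and imaginary parts span a space of dimension $k$, which is the dimension of $\PP_k$.
\end{proof}

Write $S_o=\frac12Z^o_{1/2}$ for the discrete square root. At one and two steps from $o$ it is
\begin{equation}\label{eq:S}
S_o(o+\alpha)=\sqrt\alpha,\qquad S_o(o+\alpha+\beta)=\frac{\alpha+\beta}{\sqrt\alpha+\sqrt\beta}.
\end{equation}

\subsection{Moving the branch point}

Let $k$ be even. For a face $p$, let $G_p$ be the Green's function \eqref{eq:green} of the cover branched over $p$. For a vertex $q$, let $G_q$ be the bounded antisymmetric Green's function of the cover branched over $q$, with value zero at $q$. As in \cite{KW}, we compute these functions by moving the branch point one step at a time.

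\begin{theorem}\label{thm:green}
Let $o\in\Lambda$, and let $u,v\neq o$ be vertices. Let $o=z_0,z_1,\dots,z_\ell$ be a path along sides of rhombi which ends at its first visit to $\{u,v\}$. Then
\begin{equation}\label{eq:formula}
G_o(u,v)=\frac12\sum_{j=1}^{\ell}\frac{\big(S_{z_j}(u)-S_{z_{j-1}}(u)\big)\big(S_{z_j}(v)-S_{z_{j-1}}(v)\big)}{z_j-z_{j-1}},
\end{equation}
where $\sqrt{u-z}$ and $\sqrt{v-z}$ vary continuously as $z$ moves along the path.
\end{theorem}

\begin{proof}
Let $q$ be a vertex of the face $p$, and let $\beta=q-p$. Identify the covers branched over $p$ and $q$ away from the segment $[p,q]$, and put
\[\psi_{p,q}=(S_p-S_q)/\sqrt\beta.\]
Then $\psi_{p,q}(q)=1$, and $\psi_{p,q}$ is harmonic at the vertices other than $q$. At $q$, the function $S_p$ is harmonic. By \eqref{eq:CR}, the sum of $c_{qw}S_q(w)$ over the neighbors $w$ of $q$ telescopes to $(i\sqrt\beta+i\sqrt\beta)/i=2\sqrt\beta$. So $\Delta\psi_{p,q}=2\delta_q$.

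We claim that $\psi_{p,q}$ is bounded. If $q$ lies on a shortest path from $p$ to $x$, then
\[S_p(x)-S_q(x)=\sum_\alpha\operatorname*{Res}_{t=\alpha}\frac{\beta\,e_t(q,x)}{\sqrt t\,(t-\beta)},\]
and all the poles lie in one half-plane $\{\Re(t/\zeta)>0\}$. Deform the contour onto the two sides of the ray $-\zeta\R_+$. There $|e_t|\le1$ and $|t-\beta|^2\ge1+|t|^2$, which gives a uniform bound. Otherwise $p$ lies on a shortest path from $q$ to $x$, and we exchange their roles.

It follows that $G_p(q,\cdot)=\frac12\psi_{p,q}$, and $G_p(q,q)=\frac12$. Imposing the value zero at $q$ gives
\[G_p(u,v)-G_q(u,v)=\frac{G_p(u,q)G_p(q,v)}{G_p(q,q)}=\frac{(S_p(u)-S_q(u))(S_p(v)-S_q(v))}{2(q-p)}.\]
The first and last expressions both change sign when $p$ and $q$ are exchanged. Sum along the path, and use $G_{z_\ell}(u,v)=0$.
\end{proof}

\begin{corollary}\label{cor:field}
On an isoradial graph with $k$ even, the probabilities of cylinder events in the limiting $k$-arm measure lie in the field $\mathbb K$ generated by the numbers $\cos\theta_e$ and $\sin\theta_e$. This field is $\Q[\sqrt2]$ for the square lattice, and $\Q[\sqrt3]$ for the triangular and hexagonal lattices.
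\end{corollary}

\begin{proof}
Rotate so that one side of a rhombus is $1$. Then the square roots of all sides lie in $\mathbb K(i)$, and so do all values of the $Z_m^o$. The values of $G$ and of the $L_i$ are real, so they lie in $\mathbb K$ by Theorems~\ref{thm:powers} and~\ref{thm:green}. Now use \eqref{eq:det}.
\end{proof}

For odd $k$ the kernel is also explicit, by Theorem~\ref{thm:powers} and Kenyon's formula for the ordinary Green's function \cite{Kenyon02}.

\section{Near a vertex of the trunk}\label{sec:examples}

\subsection{Turning probabilities}

Let $\G$ be isoradial, and let $e_0=xy$ be the trunk edge, with $y-x>0$. Take $f_0$ to be the face $p$ to the right of the edge from $x$ to $y$. By Theorem~\ref{thm:powers} and the proof of Theorem~\ref{thm:green}, the function $g(u,\cdot)-G_x(u,\cdot)$ is a combination of $\Re S_x$, $\Im S_x$ and $\psi_{p,x}$. Evaluating at $x$ shows that the last coefficient is zero. So
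\begin{equation}\label{eq:local}
g(u,v)=G_x(u,v)+a(u)\Re S_x(v)+b(u)\Im S_x(v).
\end{equation}
The coefficients are determined by $g(u,y)=0$ and by the equation $\Delta g(u,\cdot)=\delta_u$ at $x$. Angles at $x$ are measured from $e_0$ and taken in $[0,2\pi)$.

\begin{theorem}
Let $e\ne e_0$ be an edge at $x$, making an angle $\phi_e$ with $e_0$. The trunk continues along $e$ with probability
\[\frac{\sin(\theta_e/2)\sin(\phi_e/2)}{\cos(\theta_{e_0}/2)}.\]
\end{theorem}

\begin{proof}
Let $e=xv$. The probability is $-c_eg(x,v)$, and $g(x,\cdot)$ is a multiple of $\Im S_x$ by \eqref{eq:local}. By \eqref{eq:S}, $S_x(v)=e^{i\phi_e/2}\cos\theta_e/\cos(\theta_e/2)$. So the probability is proportional to
\[c_e\Im S_x(v)=2\sin\frac{\theta_e}2\sin\frac{\phi_e}2=\cos\frac{\phi_e-\theta_e}2-\cos\frac{\phi_e+\theta_e}2.\]
The sum over $e$ telescopes to $2\cos(\theta_{e_0}/2)$.
\end{proof}

For a straight step on the square and triangular lattices this gives $\sqrt2-1$ and $2-\sqrt3$, the values found in \cite{KW}.

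\subsection{Triangular and hexagonal lattices}

Consider the regular lattice of degree $n\in\{3,4,6\}$. Then $\theta=\pi/n$ and $c=\tan\theta$. Put $\tau=\tan(\theta/2)$. Let $v_j$ be the neighbor of $x$ at angle $2j\theta$ on the double cover, with $v_0=y$. Put $\gamma_j=c\,G_x(v_0,v_j)$, so that $\gamma_{-j}=\gamma_j=-\gamma_{j+n}$. Solving for $a$ and $b$ in \eqref{eq:local} gives
\begin{equation}\label{eq:P}
P_{ij}:=c\,g(v_i,v_j)=\gamma_{i-j}-\gamma_i\cos j\theta-\tau\sin j\theta\sum_{l=1}^{n-1}\gamma_{i-l},\qquad 1\le i,j\le n-1.
\end{equation}
The degree of $x$ is $2$ plus the number of edges directed from some $v_j$ to $x$. Since $g(\cdot,x)=0$, formula \eqref{eq:det} gives
\begin{equation}\label{eq:degree}
\mathbb E\big[z^{\deg x}\big]=z^2\det(I+(z-1)P).
\end{equation}

To find the $\gamma_j$ we need a few values of $\psi_{p,q}$, which follow from \eqref{eq:S}. If $v$ is a vertex of the face $p$, at angle $\omega\in(-2\pi,2\pi)$ from $q$ as seen from $p$, then
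\[\psi_{p,q}(v)=\tan\frac{\pi-|\omega|}4.\]
If $f$ is a face at $q$, and $f-q$ makes an angle $\chi\in[-\pi,\pi]$ with $q-p$, then $\psi_{p,q}(f)=-i\tan(\chi/4)$. By \eqref{eq:CR} this determines $\psi_{p,q}$ at all neighbors of $q$.

Now let $p$ be the face between $v_0$ and $v_1$. Then $\psi_{p,x}(v_1)=\tau$ and $\psi_{p,x}(v_0)=-\tau$, up to a common sign. Formula \eqref{eq:formula} for the path $x,p,v_0$ reads
\[G_x(v_0,v)=\tfrac12\big(\psi_{p,v_0}(v)+\tau\,\psi_{p,x}(v)\big),\]
and so
\[\gamma_0=\tfrac c2(1-\tau^2)=\tau,\qquad\gamma_1=\tfrac c2\big(\tan(\tfrac\pi4-\theta)+\tau^2\big).\]
For $n=4$ we have $\gamma_2=0$, and \eqref{eq:P} gives $P_{11}=\frac1{\sqrt2}-\frac12$ and $P_{22}=3-2\sqrt2$. These agree with the edge probabilities in \cite{KW}.

\begin{theorem}
On the hexagonal lattice, a trunk vertex has degree $2$ with probability $4-2\sqrt3$ and degree $3$ with probability $2\sqrt3-3$. On the triangular lattice,
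\[\mathbb E\big[z^{\deg x}\big]=z^2\Big(1+\big(1-\tfrac{\sqrt3}2\big)(z-1)\Big)^2\Big(1+\big(3\sqrt3-5\big)(z-1)\Big)^2.\]
\end{theorem}

\begin{proof}
For $n=3$ we have $\gamma_0=1/\sqrt3$ and $\gamma_1=\frac32-\frac{5\sqrt3}6$. So $P_{11}=P_{22}=\gamma_0/2-\gamma_1=\sqrt3-\frac32$. The degree is at most $3$, so it equals $3$ with probability $P_{11}+P_{22}$.

For $n=6$ we have $\tau=2-\sqrt3$. By reflection symmetry $\psi_{p,v_0}(v_2)=0$, and by \eqref{eq:CR},
\[\psi_{p,x}(v_2)=1-\sqrt3\,\big(\tan\tfrac\pi6-\tan\tfrac\pi{12}\big)=\sqrt3\,\tau.\]
Hence $(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(\tau,\frac{\tau-\tau^2}2,\frac{\tau^2}2,0)$. The matrix $P$ commutes with the reflection $j\mapsto6-j$. On antisymmetric vectors, in the coordinates $j=1,2$, and on symmetric vectors, in the coordinates $j=1,2,3$, it acts by
\[\begin{pmatrix}\frac\tau2&0\\[2pt] \frac{\tau^2}2&\tau-\tau^2\end{pmatrix}
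\qquad\text{and}\qquad
\begin{pmatrix}\frac\tau2&-\tau^2&\tau^2-\frac\tau2\\[2pt] -\frac{\tau^2}2&\tau^2&-\frac{\tau^2}2\\[2pt] -\tau^2&3\tau^2-\tau&\tau-2\tau^2\end{pmatrix}.\]
The first matrix has eigenvalues $\tau/2=1-\sqrt3/2$ and $\tau-\tau^2=3\sqrt3-5$. The second has the same two eigenvalues, together with $0$. Now use \eqref{eq:degree}.
\end{proof}

On the triangular lattice the mean degree of a trunk vertex is therefore $5\sqrt3-6$, and the distribution is
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
\text{degree}&2&3&4&5&6\\\hline
\text{probability}&\frac{189}4-27\sqrt3&\frac{333\sqrt3}2-288&\frac{2505}4-\frac{723\sqrt3}2&\frac{653\sqrt3-1131}2&181-\frac{209\sqrt3}2\\
\approx&0.4846&0.3865&0.1136&0.0146&0.0007
\end{array}\]

\end{document}
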